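\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\stp}{\stackrel{\P}{\to}}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{The Raikh--Ruzin law for the resistance of one-dimensional variable-range hopping networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the low temperature limit distribution of the resistance of a long wire in the Miller--Abrahams model of variable-range hopping. In 1989 Raikh and Ruzin predicted a one-sided stable law whose index depends on the length and on the temperature. Their argument replaces the network by independent resistors in series. We prove the prediction for the full network and for a general density of states. As the length increases, the limit changes from a Gumbel law for the logarithm of the resistance to a totally skewed $\alpha$-stable law, and then to a Gaussian law. The index $\alpha$ is the number of states per unit length in an explicit energy band. We apply the result to the constant density of states and to bounded energy marks with a power law density.
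\end{abstract}

\section{Introduction}

At low temperature, electrons in a strongly disordered solid move by hopping between localized states. The standard model of this mechanism is the random resistor network of Miller and Abrahams \cite{MA} and Ambegaokar et al.\ \cite{AHL}. In two or more dimensions its conductivity is described by Mott's law; see Faggionato et al.\ \cite{FSS}, Faggionato and Mathieu \cite{FM} and Faggionato \cite{Fa} for rigorous results. In one dimension the current cannot avoid a region without states near the Fermi level. Kurkij\"arvi \cite{Ku} observed that such \emph{breaks} control the resistance of an infinite wire. Lee \cite{Le} and Serota et al.\ \cite{SKL} used them to explain the very large fluctuations measured in finite wires.

The quantitative theory of these fluctuations is due to Raikh and Ruzin \cite{RR}. Consider a wire of length $L$ at temperature $T$ with constant density of states $1/(2T_0)$, in the units of Section~\ref{sec:model}, and let $\nu\approx(2T/T_0)\log L$. For $\nu<1$ they predicted that the centered logarithm of the resistance has the density
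\begin{equation}\label{eq:RR}
x\mapsto\frac{e^{x}}{\pi}\int_0^\infty
\exp\Big(-t^\alpha\cos\frac{\pi\alpha}2\Big)
\cos\Big(te^{x}-t^\alpha\sin\frac{\pi\alpha}2\Big)\,dt,
\qquad \alpha=\sqrt\nu .
\end{equation}
This is the density of the logarithm of a positive $\alpha$-stable variable. The theory was compared with experiments by Hughes et al.\ \cite{Hu}. Its derivation is heuristic. The breaks are treated as independent resistors in series, and the probability of a break is identified with that of an empty region of optimal shape. Ruzin \cite{Ru} argued later that fluctuations of the shape change this probability by a diverging factor, which Rodin and Fogler \cite{RF} studied numerically.

The rigorous results in one dimension let $L\to\infty$ at a fixed temperature. Caputo and Faggionato \cite{CF} characterized the diffusive regime of the associated random walk and proved Arrhenius bounds on its diffusion constant. The closest result to ours is that of Croydon et al.\ \cite{CFJ}. They obtained a stable limit for the resistance when the sites have density $\rho<1$ and the energy term is bounded; see also \cite{CFJ2} for an extremal regime. There the large resistances come from gaps between consecutive sites, the index is $\rho$, and the energies only affect the scale. We are not aware of a limit theorem in the variable-range regime, where $T\to0$ and $L\to\infty$ together.

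In this paper we prove such a theorem. The limits are those known for sums of independent random exponentials; see Bovier et al.\ \cite{BKL} and Ben Arous et al.\ \cite{BBM}. There are two obstacles to a reduction to that setting. First, a break is now bounded by a growing number of sites, and its probability is accessible only to leading exponential order. A stable limit, however, requires asymptotics for ratios of tail probabilities. We show that a change of the resistance level amounts to a dilation of the Poisson process, and that the logarithmic tail is semiconvex in the dilation parameter. The leading order asymptotics can therefore be differentiated, as one differentiates a limiting free energy in statistical mechanics. Second, the network is not a series circuit. We show that most locations are cut points up to a small error.

The rest of the proof uses big and small blocks. As in Jakubowski \cite{Ja} and Bartkiewicz et al.\ \cite{BJMW}, the scale of the stable limit is read off from the tails of long finite blocks, so that no description of a cluster of large values is needed.

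Section~\ref{sec:model} introduces the model and our conditions. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:main}. In Section~\ref{sec:ex} we derive \eqref{eq:RR} and compute the index for bounded energy marks.

\section{The model and a discussion of the conditions}\label{sec:model}

\subsection{The resistor network}

The \emph{sites} $(x_i,E_i)$ are the points of a Poisson process on $\mathbb R^2$ with intensity $dx\,g(E)\,dE$. Positions are measured in units of half the localization length, and energies from the Fermi level. At inverse temperature $\beta=1/T$, any two sites are joined by the conductance
\[
c_{ij}=\exp\big(-|x_i-x_j|-\beta\phi(E_i,E_j)\big),\qquad
\phi(E,E')=\tfrac12\big(|E|+|E'|+|E-E'|\big).
\]
Note that
\begin{equation}\label{eq:phi}
\phi(E,E')\ge |E|\vee|E'|,\quad\text{with equality if }EE'\ge0 .
\end{equation}
The resistance $\RR=\RR_{\beta,L}$ of the wire $[0,L]$ is defined by
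\begin{equation}\label{eq:dir}
\RR^{-1}=\inf\Big\{\sum_{\{i,j\}}c_{ij}(f_i-f_j)^2:\
f_i=0\text{ if }x_i\le0,\ f_i=1\text{ if }x_i\ge L\Big\}.
\end{equation}
For the basic facts on electrical networks we refer to Lyons and Peres \cite{LP}.

\subsection{Conditions on the density of states}

\emph{Condition} {\bf (DS)}. The function $g\ge0$ is measurable and bounded by a polynomial. There are $\kappa\ge0$ and $E_0\in(0,\infty]$ such that, on $(-E_0,E_0)$, $g(E)$ equals $|E|^\kappa$ times a positive $C^2$ function.
\smallskip

This covers Mott's constant density as well as a power law gap at the Fermi level. We write
\[
N(E)=\int_{-E}^Eg(s)\,ds,\qquad
I(E)=\int_0^EN(s)\,ds=\int(E-|s|)_+\,g(s)\,ds .
\]

\subsection{Conditions on the length}

We will see that a break of resistance $e^{\beta E}$ has probability roughly $e^{-\beta I(E)}$ in a stretch of length $\beta E$. The worst break in the wire therefore corresponds to the unique $E_*>0$ with
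\[
\beta E_*\,e^{\beta I(E_*)}=L .
\]
All limits are taken along a sequence of pairs $(\beta,L)$ of the following kind.
\smallskip

\noindent\emph{Condition} {\bf (LW)}. We have $\beta\to\infty$, $L/\beta^{(\kappa+1)/(\kappa+2)}\to\infty$, and $\beta^{-1}\log L\to I(\bar E)$ for some $\bar E\in[0,E_0)$.
\smallskip

The second requirement only says that the wire is much longer than Mott's hopping length. Put
\[
u=\beta E_*,\qquad h=\beta I(E_*),\qquad n=L/u=e^h,\qquad
\alpha_*=N(E_*),\qquad\alpha=N(\bar E).
\]
By monotonicity, $E_*\to\bar E$ and $\alpha_*\to\alpha$. Also $h\to\infty$, since a bounded $h$ would give $L=O(\beta^{(\kappa+1)/(\kappa+2)})$. Finally $h/u\le\alpha_*$, so that $h=O(u)$.

\subsection{The rescaled network}

Set $y_i=x_i/u$ and $z_i=E_i/E_*$. The wire becomes $[0,n]$, and
\[
c_{ij}=e^{-ud_{ij}},\qquad d_{ij}=|y_i-y_j|+\phi(z_i,z_j).
\]
The process $\omega=\{(y_i,z_i)\}$ is Poisson with intensity $h\,dy\,\mu_*(dz)$, where $\mu_*$ has the density $g_*(z)=E_*^2g(E_*z)/I(E_*)$. The following facts are direct consequences of {\bf (DS)} and {\bf (LW)}.

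The densities $g_*$ are bounded by one fixed polynomial. We have $\mu_*(U)\to\mu(U)$ for bounded intervals $U$, where $\mu$ has the density $\bar E^2g(\bar Ez)/I(\bar E)$ if $\bar E>0$ and $\frac12(\kappa+1)(\kappa+2)|z|^\kappa$ if $\bar E=0$. For some $v_0>1$,
\begin{equation}\label{eq:smooth}
g_*(z)=|z|^\kappa e^{\chi_*(z)}\ \text{ on }[-v_0,v_0],\quad
\text{with $\chi_*$ bounded in }C^2[-v_0,v_0].
\end{equation}
The function
\[
J(v)=\int(v-|z|)_+\,\mu(dz),\qquad v\ge0,
\]
is convex, strictly increasing and $C^1$, with $J(0)=J'(0)=0$ and $J(1)=1$. Moreover,
\begin{equation}\label{eq:gamma}
\gamma:=J'(1)>1,\qquad \alpha_*u/h=\mu_*([-1,1])\to\gamma .
\end{equation}

\section{Main result}\label{sec:main}

For $\alpha\in(0,2)$ let $Z_\alpha$ be the totally skewed stable variable with
\[
\log\E e^{itZ_\alpha}=\int_0^\infty
\big(e^{itx}-1-itx\,1_{\{x\le1,\,\alpha\ge1\}}\big)\,\alpha x^{-\alpha-1}\,dx .
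\]

\begin{theorem}\label{thm:main}
Assume {\bf (DS)} and {\bf (LW)}, and let $\alpha=N(\bar E)$. There are constants $a_L>0$ and $b_L$, depending on $(\beta,L)$, with the following properties.
\begin{enumerate}
\item If $\alpha=0$, then $\log a_L\sim\beta E_*$ and
\[
\P\big(N(E_*)\log(\RR/a_L)\le t\big)\to\exp(-e^{-t}),\qquad t\in\mathbb R .
\]
\item If $0<\alpha<2$, then $\log a_L\sim\beta E_*$ and
\[
(\RR-b_L)/a_L\std Z_\alpha .
\]
For $\alpha<1$ this holds with $b_L=0$.
\item If $\alpha\ge2$, then $(\RR-b_L)/a_L$ converges to the standard normal law.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:self}
The resistance is self-averaging if and only if $\alpha\ge1$. Indeed, for $\alpha\ge1$ the limit law is unbounded below while $\RR\ge0$. Hence $b_L/a_L\to\infty$ and $\RR/b_L\stp1$. For $\alpha<1$ the theorem excludes such a relation.
\end{remark}

\begin{remark}
The theorem identifies $\log a_L$ only to first order, and in view of \cite{Ru,RF} one does not expect $a_L$ to be comparable with $e^{\beta E_*}$. The constants can always be expressed through quantiles of $\RR$. For $0<\alpha<1$, for instance, $\RR/\operatorname{med}(\RR)\std Z_\alpha/\operatorname{med}(Z_\alpha)$, a statement without unknown parameters. We do not treat the cases $\bar E\ge E_0$ and $\beta^{-1}\log L\to\infty$.
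\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

We work in the rescaled network. The letter $c$ stands for positive constants not depending on $(\beta,L)$, and inequalities are claimed for large $h$.

For $A>0$, keep only the edges with $d_{ij}\le A$. Let $R_A(s,t)\in(0,\infty]$ be the resulting resistance between $\{y\le s\}$ and $\{y\ge t\}$, defined as in \eqref{eq:dir}. It depends only on the sites in $[s-A,t+A]\times[-A,A]$. It increases with the interval and decreases with $A$. If the intervals $[s_k,t_k]\subset[s,t]$ are more than $A$ apart, then
\begin{equation}\label{eq:super}
R_A(s,t)\ge\sum_kR_A(s_k,t_k).
\end{equation}
To see this, average the minimizers for the subintervals with weights proportional to $R_A(s_k,t_k)$. Their gradients live on disjoint sets of edges. We write
\[
p_A(v,w)=\P\big(R_A(0,w)>e^{uv}\big).
\]
The argument rests on three lemmas, which are proved in Sections~\ref{sec:tail} and~\ref{sec:cut}.

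\begin{lemma}\label{lem:log}
For fixed $A,w>0$ we have $h^{-1}\log p_A(v,w)\to-J(v)$, locally uniformly in $v\in(0,A)$.
\end{lemma}

\begin{lemma}\label{lem:ratio}
Fix $A\ge v_0$ and $w,w'>0$. Let $v_*\to v$ and $v_*'\to v'$, where $v,v'\in(0,v_0)$. Assume that either {\rm(a)} $w'/v'<w/v$, or {\rm(b)} $w'=w$ and $v_*'\ge v_*$. Then
\[
\log\frac{p_A(v_*',w')}{p_A(v_*,w)}\le-h\big(J(v_*')-J(v_*)\big)+o\big(1+h|v_*'-v_*|\big).
\]
\end{lemma}

\begin{lemma}\label{lem:cut}
Fix $A\ge1$, $\varepsilon\in(0,1)$ and $Q>0$. There are $\ell>A$, $c_0>0$ and events $\mathcal G_s$, $s\in\mathbb R$, such that $\mathcal G_s$ depends only on the sites with $|y_i-s|\le\ell$, $\P(\mathcal G_s^c)\le e^{-c_0h}$, and on $\mathcal G_s$
\[
|R_A(r,t)-R_A(r,s)-R_A(s,t)|\le e^{\varepsilon u}+e^{-Qh}R_A(r,t)
\]
for all $r\le s-\ell$ and $t\ge s+\ell$ with $R_A(r,t)<\infty$.
\end{lemma}

\subsubsection*{Step 1: Choice of constants and truncation}

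If $\alpha<2$, put $\bar v=1$ and fix $0<\varepsilon<1-1/\gamma$. If $\alpha\ge2$, put
\begin{equation}\label{eq:G}
\vartheta=\lim\frac uh=\frac\gamma\alpha,\qquad
G_k=\max_{v\ge0}\big(k\vartheta v-J(v)\big),\quad k=1,2,\qquad
\bar v=\frac{1+G_2}{2\vartheta}.
\end{equation}
Since $J'(0)=0<2\vartheta\le J'(1)$, both maxima are attained in $(0,1]$. It follows that $0<2G_1<G_2$ and $\bar v\ge1$, with $\bar v=1$ exactly when $\alpha=2$. In this case fix $\varepsilon\in(0,1)$ with $2\varepsilon\vartheta<G_2$.

Choose $V$ with $V\mu((0,1])>4$ and partition the line into intervals of length $V$. With probability $1-O(e^{-3h})$, each of those meeting $[-2V,n+2V]$ contains a site with energy in $(0,1]$. These sites give a path across $[0,n]$ with $O(n)$ edges, all with $d_{ij}\le2V+1$. As $h=O(u)$, there is a constant $V'$ such that
\begin{equation}\label{eq:apriori}
\P\big(R_A(0,n)>e^{V'u}\big)=O(e^{-3h})\qquad\text{for all }A\ge2V+1 .
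\end{equation}
Let $\Sigma$ be the total conductance of the edges with $d_{ij}>A$ whose ends lie neither both in $\{y\le0\}$ nor both in $\{y\ge n\}$. By \eqref{eq:dir}, $0\le\RR^{-1}-R_A(0,n)^{-1}\le\Sigma$, and so $0\le R_A(0,n)-\RR\le R_A(0,n)^2\Sigma$. These edges have $c_{ij}\le e^{-(u-1)A}e^{-d_{ij}}$, whence $\E\Sigma\le c\,nh^2e^{-(u-1)A}$. We can therefore fix $A>\max(2V+1,v_0,\bar v+1)$ so large that
\begin{equation}\label{eq:trunc}
R_A(0,n)-\RR\stp0 .
\end{equation}
From now on we omit the subscript $A$. By \eqref{eq:trunc} it suffices to study $R(0,n)$.

If $\alpha=0$ take $Q=2$. If $\alpha>0$ take $Q\ge2$ with $Qh\ge V'u$. Let $\ell,c_0$ be given by Lemma~\ref{lem:cut}, and set $D=3\ell\lceil4/c_0\rceil>2A$. In each interval of length $D$ fix $\lceil4/c_0\rceil$ disjoint subintervals $[s-\ell,s+\ell]$. Call the interval \emph{regular} if $\mathcal G_s$ occurs for one of them. By independence, this fails with probability at most $e^{-4h}$.

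\subsubsection*{Step 2: Decomposition into blocks}

Define
\[
\Delta(s)=R(s-D,s+2D)-R(s-D,s)-R(s+D,s+2D),
\]
with $\Delta(s)=0$ if the first term is infinite. By \eqref{eq:super},
\begin{equation}\label{eq:Delta}
0\le\Delta(s)\le R(s-D,s+2D).
\end{equation}
Let $r\le s-D$ and $t\ge s+2D$. If $R(r,t)<\infty$ and both $[s-D,s]$ and $[s+D,s+2D]$ are regular, then
\begin{equation}\label{eq:glue}
|R(r,t)-R(r,s)-R(s+D,t)-\Delta(s)|\le8\big(e^{\varepsilon u}+e^{-Qh}R(r,t)\big).
\end{equation}
Indeed, let $s'$ and $s''$ be the points at which $\mathcal G$ occurs in the two regular intervals. Four applications of Lemma~\ref{lem:cut} replace $R(r,t)-R(r,s)-R(s+D,t)$ by $R(s',s'')-R(s',s)-R(s+D,s'')$. Four more applications replace $\Delta(s)$ by the same quantity.

Let $w\ge 3D$ be an odd multiple of $D$ and apply \eqref{eq:glue} successively at $s=D,3D,\dots,w-2D$. Outside an event of probability $O(e^{-3h})$, this bounds $R(0,w)$ by a constant times $e^{\varepsilon u}+\max_{0\le k\le w/D}R(kD,kD+3D)$. Hence, for every fixed $w>0$, there is $c_w\ge1$ with
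\begin{equation}\label{eq:comp}
\P(R(0,w)>c_wx)\le c_w\P(R(0,3D)>x)+c_we^{-3h},\qquad x\ge e^{\varepsilon u}.
\end{equation}

Now fix $K\ge6D$. Divide $[0,n]$ into $m\sim n/(K+D)$ blocks $[r_j,s_j]$ separated by gaps of length $D$. All blocks have length $K$, except the last, whose length lies in $[K,2K+D]$. Write $X_j=R(r_j,s_j)$, $\Delta_j=\Delta(s_j)$ and
\begin{equation}\label{eq:dec}
R(0,n)=\sum_{j=1}^mX_j+\sum_{j=1}^{m-1}\Delta_j+\mathcal E .
\end{equation}
The $X_j$ are independent, and identically distributed for $j<m$. The $\Delta_j$ are iid. The tail bounds below show that $X_m$ is negligible. By \eqref{eq:apriori} and \eqref{eq:glue}, with probability tending to one all terms are finite and
\begin{equation}\label{eq:E1}
|\mathcal E|\le8m\big(e^{\varepsilon u}+e^{-Qh}R(0,n)\big).
\end{equation}
If $\alpha>0$, then in addition, for some deterministic $b_*$,
\begin{equation}\label{eq:E2}
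\mathcal E-b_*=O_\P(\sqrt n\,e^{\varepsilon u}).
\end{equation}
To prove this, split the blocks into two consecutive groups of nearly equal size, split each group again, and so on. Then $\mathcal E$ is the sum, over all splittings, of the expression inside the modulus in \eqref{eq:glue}. Replace such a term by zero if it is undefined or exceeds $16e^{\varepsilon u}$ in modulus. By the choice of $Q$, this changes nothing with probability tending to one. Generation $k$ contains at most $2^k$ terms, and they are independent because the groups are at least $D$ apart. Their sum has standard deviation at most $16e^{\varepsilon u}2^{k/2}$. Summing over $k\le\lceil\log_2m\rceil$ gives \eqref{eq:E2}.

\subsubsection*{Step 3: The tails of the blocks for $\alpha<2$}

It is enough to find suitable constants along some subsequence of any given subsequence. One then chooses $a_L,b_L$ so as to nearly minimize the L\'evy distance to the limit law plus $|u^{-1}\log a_L-1|$. Put
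\[
v_*=\inf\{v:\ np(v,4D)\le1\},\qquad a_*=e^{uv_*},\qquad F_*(w)=np(v_*,w).
\]
By Lemma~\ref{lem:log}, $v_*\to1$. By \eqref{eq:comp} and Lemma~\ref{lem:ratio}(a), for fixed $w$,
\[
F_*(w)\le c_wn\,p(v_*-u^{-1}\log c_w,3D)+o(1)\le c\,F_*(4D)+o(1)=O(1).
\]
The same lemma gives $1<np(v_*-1/h,4D)\le c\,F_*(5D)$. By Helly's theorem we may assume that $F_*$ converges pointwise to a finite nondecreasing function $F$, and $F(5D)>0$. The interval $[0,K]$ contains $\lfloor K/6D\rfloor$ intervals of length $5D$ with independent resistances. Hence $F(K)\ge\lfloor K/6D\rfloor F(5D)$, and the numbers
\[
\tau_K=F(K)/(K+D),\qquad K\ge6D,
\]
are bounded away from zero.

Let $K$ be a continuity point of $F$. Use Lemma~\ref{lem:ratio}(a) to compare the length $K$ with $K+\eta$ and with $K-\eta$, and let $\eta\downarrow0$. In view of \eqref{eq:gamma}, this yields
\begin{equation}\label{eq:tail}
m\,\P\big((X_1/a_*)^{\alpha_*}>x\big)
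=m\,p\Big(v_*+\frac{\log x}{\alpha_*u},K\Big)\to\frac{\tau_K}{x},\qquad x>0 .
\end{equation}
We also need a bound of Potter type. For fixed $w>0$ and $q>1$,
\begin{equation}\label{eq:potter}
n\,\P\big((R(0,w)/a_*)^{\alpha_*}>x\big)\le c_{w,q}\,x^{-q},\qquad0<x\le1 .
\end{equation}
Write $v=v_*+\log x/(\alpha_*u)$ and $v_1=(1-1/\gamma)/2$. If $v<v_1$, then $x^{-1}\ge n$ because $\gamma(1-v_1)>1$, and there is nothing to prove. Lemma~\ref{lem:ratio}(a) holds along every sequence of levels, hence uniformly for $v\in[v_1,v_*]$. Together with $J(v_*)-J(v)\le J'(v_*)(v_*-v)$, it gives
\[
\log\big(np(v,w)\big)\le\log F_*(2w/v_1)+(1+o(1))\log(1/x)+o(1).
\]
This proves \eqref{eq:potter}.

\subsubsection*{Step 4: The case $0<\alpha<2$}

Fix $\alpha'\in(\alpha,2)$, with $\alpha'<1$ if $\alpha<1$. By \eqref{eq:tail} and \eqref{eq:potter},
\[
m\,\P(X_1>xa_*)\to\tau_Kx^{-\alpha}\quad(x>0),\qquad
m\,\P(X_1>xa_*)\le c\,x^{-\alpha'}\quad(0<x\le1).
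\]
The second bound gives $\lim_{\eta\downarrow0}\limsup m\,\E[(X_1/a_*)^k;X_1\le\eta a_*]=0$ for $k=2$, and also for $k=1$ if $\alpha<1$. The classical criterion for independent triangular arrays (Petrov \cite{Pe}, Chapter~3) now shows that $a_*^{-1}\sum_jX_j$, suitably centered, converges to $\tau_K^{1/\alpha}Z_\alpha$. No centering is needed for $\alpha<1$.

Next use \eqref{eq:Delta} and \eqref{eq:potter} with $w=3D$. For a constant $c$ not depending on $K$,
\begin{equation}\label{eq:small}
\P\big(\max_j\Delta_j>a_*\big)+\operatorname{var}\Big(\sum_j\big((\Delta_j/a_*)\wedge1\big)\Big)\le c/K .
\end{equation}
For $\alpha<1$ the mean of this truncated sum is also at most $c/K$.

Finally, $h/u\to\alpha/\gamma$ and $\varepsilon<1-1/\gamma$. Thus $\sqrt n\,e^{\varepsilon u}=o(a_*)$, and $ne^{\varepsilon u}=o(a_*)$ if $\alpha<1$. By \eqref{eq:E2} and \eqref{eq:E1}, $\mathcal E/a_*$ is negligible after centering, and without centering if $\alpha<1$.

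By \eqref{eq:dec}, the suitably centered variable $R(0,n)/(\tau_K^{1/\alpha}a_*)$ is therefore the sum of a term converging to $Z_\alpha$ and a remainder. Since $\inf_K\tau_K>0$, the remainder tends to zero in probability when first $h\to\infty$ and then $K\to\infty$. Letting $K\to\infty$ sufficiently slowly through continuity points of $F$ proves part~2, with $a_L=\tau_K^{1/\alpha}a_*$.

\subsubsection*{Step 5: The case $\alpha=0$}

Put $Y_j=(X_j/a_*)^{\alpha_*}$ and $M=\max_jY_j$. By \eqref{eq:tail}, $\P(M\le\tau_Kx)\to e^{-1/x}$. This and \eqref{eq:potter} with $q=3/2$ show that $\sum_jY_j^2$ is tight. Since $\alpha_*\to0$,
\[
\Big(a_*^{-1}\sum_jX_j\Big)^{\alpha_*}\le M^{1-2\alpha_*}\Big(\sum_jY_j^2\Big)^{\alpha_*}=M(1+o_\P(1)).
\]
Also $(a_*^{-1}\sum_j\Delta_j)^{\alpha_*}\le\zeta_K:=(\sum_j(\Delta_j/a_*)^{2\alpha_*})^{1/2}$. By \eqref{eq:Delta} and \eqref{eq:potter}, $\E(\zeta_K^2\wedge1)\le c/K$ with $c$ independent of $K$.

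By monotonicity and \eqref{eq:E1}, with probability tending to one,
\[
\max_jX_j\le R(0,n)\le6\max\Big(\sum_jX_j,\ \sum_j\Delta_j,\ 8me^{\varepsilon u}\Big).
\]
Here $6^{\alpha_*}\to1$ and $(8me^{\varepsilon u}/a_*)^{\alpha_*}=e^{-\gamma h(1-\varepsilon+o(1))}\to0$. Hence
\[
M\le(R(0,n)/a_*)^{\alpha_*}\le(1+o_\P(1))\,(M\vee\zeta_K).
\]
Part~1 follows with $a_L=\tau_K^{1/\alpha_*}a_*$, where $K\to\infty$ sufficiently slowly. Note that $\alpha_*^{-1}\log\tau_K=O(u/h)=o(u)$ for fixed $K$.

\subsubsection*{Step 6: The case $\alpha\ge2$}

We now choose $a_*$ so that the function
\[
S_*(w)=n\,\E\big[(R(0,w)/a_*)^2\wedge1\big]=n\int_0^12y\,\P(R(0,w)>ya_*)\,dy
\]
satisfies $S_*(3D)=1$. This is possible by continuity and \eqref{eq:apriori}. Lemma~\ref{lem:log} and Laplace's method give, for $k=1,2$ and locally uniformly in $v\in(0,A)$,
\[
h^{-1}\log\E\big[(R(0,w)\wedge e^{uv})^k\big]\to\max_{0\le s\le v}\big(k\vartheta s-J(s)\big).
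\]
The function $1-2\vartheta v+\max_{0\le s\le v}(2\vartheta s-J(s))$ is strictly decreasing in $v$ and vanishes at the point $\bar v$ of \eqref{eq:G}. Therefore $u^{-1}\log a_*\to\bar v$, that is, $n/a_*^2=e^{-h(G_2+o(1))}$. As $2\varepsilon\vartheta<G_2$ and $2G_1<G_2$, we obtain
\begin{equation}\label{eq:gauss}
\sqrt n\,e^{\varepsilon u}=o(a_*),\qquad n\big(\E[(X_1/a_*)\wedge1]\big)^2\to0 .
\end{equation}
By \eqref{eq:comp} and \eqref{eq:gauss}, $S_*(w)$ is bounded for every $w$. For a lower bound, apply \eqref{eq:super} to $\lfloor K/4D\rfloor$ intervals of length $3D$ that are $D$ apart. Since $(\sum_k\xi_k)^2\wedge1\ge1-\prod_k(1-\xi_k^2\wedge1)$ for $\xi_k\ge0$, independence gives
\begin{equation}\label{eq:lower}
\liminf S_*(K)\ge\lfloor K/4D\rfloor .
\end{equation}

We claim that $n\,\P(R(0,w)>xa_*)\to0$ for every $x\in(0,1]$. If $\alpha>2$, then $\bar v>1$ and Lemma~\ref{lem:log} applies. If $\alpha=2$, then $\bar v=1$, and Lemma~\ref{lem:ratio}(b) gives
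\[
\liminf\frac{\P(R(0,w)>ya_*)}{\P(R(0,w)>xa_*)}\ge(x/y)^2,\qquad0<y<x .
\]
By Fatou's lemma, $S_*(w)/(n\,\P(R(0,w)>xa_*))\to\infty$. The claim follows because $S_*(w)$ is bounded.

Lindeberg's theorem now applies to the variables $(X_j/a_*)\wedge1$. It shows that $\sum_jX_j$, suitably centered and divided by $a_*(S_*(K)/(K+D))^{1/2}$, is asymptotically standard normal. By \eqref{eq:lower}, this divisor is at least $ca_*$, with $c$ independent of $K$. The bound \eqref{eq:small} follows from \eqref{eq:Delta} and $S_*(3D)=1$. The term $\mathcal E$ is handled by \eqref{eq:E2} and \eqref{eq:gauss}. Letting $K\to\infty$ slowly, as in Step~4, proves part~3.\qed

\subsection{The tail estimates}\label{sec:tail}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
It suffices to treat a fixed $v$, because $p_A(\cdot,w)$ is monotone and $J$ is continuous.

For the lower bound we use the diamond-shaped break of Raikh and Ruzin. Let $v'>v$. The region $\{2|y-w/2|+|z|<v'\}$ is empty with probability $e^{-h(J(v')+o(1))}$. In that case \eqref{eq:phi} shows that every edge crossing $y=w/2$ has
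\[
d_{ij}\ge|y_i-w/2|+|y_j-w/2|+(|z_i|+|z_j|)/2\ge v'.
\]
With conditional probability tending to one, at most $h^2$ sites lie in $[-A,w+A]\times[-A,A]$. The test function $1_{\{y>w/2\}}$ then gives $R_A(0,w)\ge h^{-4}e^{uv'}>e^{uv}$. Now let $v'\downarrow v$.

For the upper bound let $0<v'<v$ and $\delta=v'/k_0$, where $k_0$ is a large integer. Consider the energy layers $U_k^\pm=\pm((k-1)\delta,k\delta]$, $1\le k<k_0$. Suppose that, for one layer, every subinterval of $[-v',w+v']$ of length $v'-k\delta$ contains a site of that layer. Then the layer contains a path across $[0,w]$ with steps at most $v'-k\delta$. By \eqref{eq:phi} its edges have $d_{ij}\le v'$. In a shortest such path any two successive steps advance by more than $\delta$, so the number of edges is bounded. Hence $R_A(0,w)\le ce^{uv'}<e^{uv}$.

Thus $R_A(0,w)>e^{uv}$ forces a gap of length $v'-k\delta$ in each layer $U_k^\pm$. The gap contains one of a bounded number of intervals of length $v'-(k+1)\delta$ with endpoints in $\delta\mathbb Z$. The layers are independent, so
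\[
p_A(v,w)\le c\exp\Big(-h\sum_{k,\pm}\mu_*(U_k^\pm)\big(v'-(k+1)\delta\big)\Big)
\le e^{-h(J(v'-2\delta)+o(1))}.
\]
Let $\delta\downarrow0$ and $v'\uparrow v$.
\end{proof}

This proof uses only that $h\to\infty$, $h=O(u)$ and $\mu_*\to\mu$ on intervals. We will apply it also to dilations of $\mu_*$. The effect of a dilation on the resistance is controlled by a deterministic inequality.

\begin{lemma}\label{lem:dil}
Consider a network with at most $k$ edges and edge resistances $r_e=e^{ud_e}$. Let $R(u)$ be the effective resistance between two disjoint sets of vertices, assumed finite. Then, for $u,\lambda>0$,
\[
|\log R(\lambda u)-\lambda\log R(u)|\le|\lambda-1|\log k .
\]
\end{lemma}

\begin{proof}
Let $(\iota_e)$ be the unit current and $\Phi=\log R$. The numbers $\pi_e=r_e\iota_e^2/R$ sum to one. Thomson's principle gives $\partial R/\partial r_e=\iota_e^2$, so $u\Phi'(u)=\sum_e\pi_e\log r_e$. The current through an edge is at most one, and the voltage across it is at most $R$. Therefore $\pi_e\le r_e/R$ and $\pi_e\le R/r_e$. It follows that
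\[
|u\Phi'(u)-\Phi(u)|\le\sum_e\pi_e|\log(r_e/R)|\le\sum_e\pi_e\log(1/\pi_e)\le\log k .
\]
Thus $|(\Phi(u)/u)'|\le u^{-2}\log k$. Integrate from $u$ to $\lambda u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Choose $B>v$ and an open interval $\Lambda$ which contains $1$ and $v'/v$ and whose closure lies in $(0,v_0/B)$. Put
\[
\hat v=v_*+u^{-2},\qquad\mathcal A=\{R_B(0,w)>e^{u\hat v}\}.
\]
Let $\P^\lambda$ be the law of $\lambda^{-1}\omega$, a Poisson process with intensity $h\lambda^2g_*(\lambda z)\,dy\,dz$. By the proof of Lemma~\ref{lem:log},
\[
\psi_*(\lambda):=h^{-1}\log\P^\lambda(\mathcal A)\to-J(\lambda v),\qquad\lambda\in\Lambda .
\]

We first show that this limit can be differentiated. The event $\mathcal A$ depends only on the sites in $W=[-B,w+B]\times[-B,B]$. On $W$, the log-likelihood of $\P^\lambda$ with respect to $\P$ is
\[
l(\lambda)=\sum_{(y_i,z_i)\in W}\log\frac{\lambda^2g_*(\lambda z_i)}{g_*(z_i)}
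-h\int_W\big(\lambda^2g_*(\lambda z)-g_*(z)\big)\,dy\,dz .
\]
By \eqref{eq:smooth}, $|l''(\lambda)|\le c(\omega(W)+h)$ on $\Lambda$, where $\omega(W)$ is the number of sites in $W$. The event $\mathcal A$ occurs when $W$ is empty, so $\P^\lambda(\mathcal A)\ge e^{-ch}$. Jensen's inequality then gives
\[
\E^\lambda[\omega(W)\mid\mathcal A]\le\log\big(\E^\lambda e^{\omega(W)}/\P^\lambda(\mathcal A)\big)\le ch .
\]
Consequently
\[
h\psi_*''(\lambda)=\operatorname{var}^\lambda(l'(\lambda)\mid\mathcal A)+\E^\lambda[l''(\lambda)\mid\mathcal A]\ge-ch,
\]
and $\psi_*(\lambda)+c\lambda^2$ is convex on $\Lambda$. If differentiable convex functions converge pointwise to a differentiable limit, then their derivatives converge locally uniformly; see Rockafellar \cite{Ro}, Theorem~25.7. Hence $\psi_*'(\lambda)\to-vJ'(\lambda v)$ locally uniformly. Integrating, we obtain, uniformly on compact subsets of $\Lambda$,
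\begin{equation}\label{eq:diff}
\log\frac{\P^\lambda(\mathcal A)}{\P(\mathcal A)}=-h\big(J(\lambda\hat v)-J(\hat v)\big)+o(h|\lambda-1|).
\end{equation}

It remains to compare these probabilities with $p_A$. Set $\delta_*=4u^{-1}\log h$, which tends to zero, and define $\lambda$ by
\begin{equation}\label{eq:lambda}
\lambda\hat v+\delta_*|\lambda-1|=v_*' .
\end{equation}
Then $\lambda\to v'/v$, $|\lambda-1|=O(|v_*'-\hat v|)$ and $\lambda\hat v-v_*'=o(|\lambda-1|)$. In case (a) we have $\lambda w\ge w'$. In case (b) this holds if $v_*'\ge\hat v$. If instead $v_*\le v_*'<\hat v$, the assertion follows from monotonicity, because $hu^{-2}\to0$. So we may assume $\lambda w\ge w'$.

All sites relevant below lie in one fixed rectangle. Let $\mathcal H$ be the event that it contains at most $h^2$ sites. Then $\P(\mathcal H^c)\le e^{-h^2}$, which is negligible compared with $e^{-ch}$. On $\mathcal A\cap\mathcal H$,
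\[
R_A(0,w)^{-1}\le R_B(0,w)^{-1}+h^4e^{-uB}
\le e^{-uv_*}\big(e^{-1/u}+h^4e^{-u(B-v_*)}\big)<e^{-uv_*}.
\]
Thus $\P(\mathcal A)\le(1+o(1))\,p_A(v_*,w)$.

The resistances $R_{\lambda B}(0,\lambda w)(\omega)$ and $R_B(0,w)(\lambda^{-1}\omega)$ are computed on the same graph. In the former, every $d_{ij}$ is $\lambda$ times its value in the latter. Since $\lambda B\le A$ and $\lambda w\ge w'$, Lemma~\ref{lem:dil} gives on $\mathcal H$
\[
\log R_A(0,w')\le\log R_{\lambda B}(0,\lambda w)
\le\lambda\log R_B(0,w)(\lambda^{-1}\omega)+u\delta_*|\lambda-1| .
\]
If the left-hand side exceeds $uv_*'$, then $\lambda^{-1}\omega\in\mathcal A$ by \eqref{eq:lambda}. Thus $p_A(v_*',w')\le(1+o(1))\,\P^\lambda(\mathcal A)$. The two comparisons and \eqref{eq:diff} prove the lemma.
\end{proof}

\subsection{Approximate cut points}\label{sec:cut}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We take $s=0$ and write $R=R_A$. Sites with $|z|>A$ are isolated and will be ignored. We first express the defect of additivity through a potential, and then show that this potential is nearly constant near the origin.

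\emph{Reciprocity.} Components of the network that meet neither $\{y\le r\}$ nor $\{y\ge t\}$ affect none of the three resistances. Let $f$, $f^1$, $f^2$ be the potentials of the unit currents across $[r,t]$, $[r,0]$, $[0,t]$. Each is taken to vanish on its left electrode and on these components. Thus $0\le f\le R(r,t)$. Write
\[
\mathcal D(f,f^k)=\sum_{\{i,j\}}c_{ij}(f_i-f_j)(f^k_i-f^k_j),\qquad
\sigma^k_i=\sum_jc_{ij}(f^k_i-f^k_j),
\]
where the sums run over the retained edges. Summing by parts in $\mathcal D(f,f^k)$ in both possible ways, we find
\[
R(r,0)=\mathcal D(f,f^1)=\sum_{y_i\ge0}\sigma_i^1f_i,\qquad
R(0,t)=\mathcal D(f,f^2)=R(r,t)+\sum_{y_i\le0}\sigma^2_if_i .
\]
By the maximum principle, $(\sigma^1_i)_{y_i\ge0}$ and $(-\sigma_i^2)_{y_i\le0}$ are probability vectors. They are carried by the set $S$ of sites with $|y_i|\le A$ that are connected to $\{y\le r\}\cup\{y\ge t\}$. Therefore
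\begin{equation}\label{eq:osc}
|R(r,t)-R(r,0)-R(0,t)|\le\max_{i,j\in S}|f_i-f_j| .
\end{equation}

\emph{The event $\mathcal G_0$.} Put $\eta=\varepsilon/4$ and call a site \emph{low} if $|z_i|\le\eta$. Let $\ell\ge4A$ and $H=(-\ell+A,\ell-A)$. Divide the line into cells $C_k=[k/h,(k+1)/h)$, and let $\omega_k$ be the number of sites with $y_i\in C_k\cap[-\ell,\ell]$. Call a cell \emph{pure} if it contains exactly two sites, both low, with energies of opposite signs. The cells are pure independently, each with probability at least some $p_0>0$. Let $\mathcal G_0$ be the event that
\begin{enumerate}
\item[(i)] $\sum_k\omega_k\le4\mu([-A,A])\,\ell h$;
\item[(ii)] every subinterval of $H$ of length $\eta$ contains a low site;
\item[(iii)] each of $(A,\ell-A)$ and $(-\ell+A,-A)$ contains at least $p_0\ell h/4$ pure cells.
\end{enumerate}
Chernoff bounds give $\P(\mathcal G_0^c)\le e^{-c_0h}$ for some $c_0>0$.

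Fix $\theta>0$ with $u/h\ge\theta$, and put $\Gamma_k=\sum_{l\ne0}\omega_{k+l}e^{-\theta|l|/2}$. By (i), $\sum_k\Gamma_k\le c\,\ell h$. Hence, for a suitable constant $c_1$, at most $p_0\ell h/8$ cells have $\Gamma_k>c_1$. Call a pure cell with $\Gamma_k\le c_1$ a \emph{gate}. Each interval in (iii) contains at least $p_0\ell h/8$ gates. The constants $p_0$, $\theta$ and $c_1$ do not depend on $\ell$.

\emph{A supermartingale.} Run the random walk with jump probabilities proportional to the retained conductances, starting from a site of $S$. Stop it when it reaches a low site in $H$ or leaves $H$. This happens almost surely, by the definition of $S$. Let $\Psi_i=0$ for low sites in $H$. For all other sites let $\Psi_i=e^{\xi k_i}$, where $k_i$ is the number of gates in $(A,\ell-A)$ lying to the left of $y_i$. Here $\xi>0$ is so small that
\[
e^{-\theta(l-1)}(e^{\xi l}-1)\le c_1^{-1}e^{-\theta l/2}\qquad\text{for all }l\ge1 .
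\]
We claim that $\Psi$ is superharmonic at every site $i$ in $H$ that is not low. This is clear unless $\Psi_j>\Psi_i$ for some neighbor $j$. Note that $i$ lies in no gate, and let $C_k$ be the first gate in $(A,\ell-A)$ to its right. Any neighbor with $\Psi_j>\Psi_i$ lies in a cell $C_{k+l}$ with $l\ge1$, and then $\Psi_j\le e^{\xi l}\Psi_i$. Let $o$ be the site in $C_k$ whose energy has the sign of $z_i$. By \eqref{eq:phi}, $\phi(z_i,z_o)=|z_i|\le\phi(z_i,z_j)$, and so
\[
d_{ij}\ge d_{io}+(l-1)/h .
\]
In particular the edge $\{i,o\}$ is retained, and $c_{ij}\le c_{io}e^{-\theta(l-1)}$. As $\Psi_o=0$,
\[
\sum_jc_{ij}(\Psi_j-\Psi_i)\le c_{io}\Psi_i\Big(-1+\sum_{l\ge1}\omega_{k+l}e^{-\theta(l-1)}(e^{\xi l}-1)\Big)
\le c_{io}\Psi_i\Big(\frac{\Gamma_k}{c_1}-1\Big)\le0 .
\]
This proves the claim. Since $\Psi\le1$ on $S$, optional stopping shows that the walk stops to the right of $H$ with probability at most $e^{-\xi p_0\ell h/8}$. The same bound holds on the left. We fix $\ell$ so large that the sum of the two bounds is at most $e^{-Qh}/2$.

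\emph{Conclusion.} By (ii), consecutive low sites in $H$ are joined by edges with $d_{ij}\le3\eta$. Each edge carries a current of at most one. By (i), the values of $f$ at the low sites in $H$ therefore lie in an interval of length at most $c\,\ell h\,e^{3\eta u}\le e^{\varepsilon u}$. The function $f$ is harmonic in $H$, so for $i\in S$ the value $f_i$ is the mean of $f$ at the stopping place of the walk. Hence $f_i$ is within $e^{-Qh}R(r,t)/2$ of that interval. The lemma now follows from \eqref{eq:osc}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The constant density of states}

Let $g\equiv1/(2T_0)$. In physical units, $1/T_0$ is the product of the density of states and the localization length. Condition {\bf (DS)} holds with $\kappa=0$ and $E_0=\infty$, and
\[
N(E)=E/T_0,\qquad I(E)=E^2/(2T_0),\qquad u=\sqrt{2hT_0/T},\qquad\alpha_*=\sqrt{2hT/T_0}.
\]
The equation $L=ue^h$ gives $h\sim\log(L\sqrt T)$. Theorem~\ref{thm:main} takes the following form.

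\begin{proposition}
Let $T\to0$, $L\sqrt T\to\infty$ and $(2T/T_0)\log L\to\nu\in[0,\infty)$.
\begin{enumerate}
\item If $\nu=0$, then $\log\RR\sim(2(T_0/T)\log(L\sqrt T))^{1/2}$ in probability, and $\log\RR$ has standard Gumbel fluctuations on the scale $(2(T/T_0)\log(L\sqrt T))^{-1/2}$.
\item If $0<\nu<1$, there are constants $t_L\sim\sqrt\nu\,T_0/T$ such that $\log\RR-t_L$ converges in distribution to the Raikh--Ruzin law \eqref{eq:RR}.
\item If $1\le\nu<4$, then $\RR$ is self-averaging and has totally skewed $\sqrt\nu$-stable fluctuations.
\item If $\nu\ge4$, then $\RR$ is self-averaging and has Gaussian fluctuations.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition {\bf (LW)} holds with $\bar E=\sqrt\nu\,T_0$, so $\alpha=\sqrt\nu$. Apply Theorem~\ref{thm:main} and Remark~\ref{rem:self}. For $0<\alpha<1$, the variable $\Gamma(1-\alpha)^{-1/\alpha}Z_\alpha$ has characteristic function $\exp(-t^\alpha e^{-i\pi\alpha/2})$, $t>0$. By Fourier inversion, its logarithm has the density \eqref{eq:RR}.
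\end{proof}

\subsection{Bounded energy marks}

A common choice in the mathematical literature is a Poisson process of density $\rho$ with iid marks of density $\frac12(\kappa+1)|E|^\kappa$ on $[-1,1]$; see \cite{Fa}. Then {\bf (DS)} holds with $E_0=1$. For $0\le E\le1$ we have $N(E)=\rho E^{\kappa+1}$ and $I(E)=\rho E^{\kappa+2}/(\kappa+2)$. Solving for $\bar E$ gives the index.

\begin{proposition}
Let $\beta\to\infty$, $L/\beta^{(\kappa+1)/(\kappa+2)}\to\infty$ and $\beta^{-1}\log L\to b<\rho/(\kappa+2)$. Then the conclusions of Theorem~\ref{thm:main} hold with
\[
\alpha=\rho\,\Big(\frac{(\kappa+2)\,b}{\rho}\Big)^{(\kappa+1)/(\kappa+2)} .
\]
\end{proposition}

Thus non-Gaussian limits occur at every density, including the range $\rho>1$ in which the walk is diffusive at any fixed temperature \cite{CF}. As $b$ increases to $\rho/(\kappa+2)$, the index increases to $\rho$. For $\rho<1$ this is the fixed temperature index of Croydon et al.\ \cite{CFJ}.

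\end{document}
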